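\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,thm-restate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\C}{\mathcal C}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{obs}[teo]{Observation}
\newtheorem{claim}{Claim}[teo]

\begin{document}
\title{On regular graphs and the representation of clones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{polymorphism} of a graph $H$ is a homomorphism $H^m\to H$. The unary polymorphisms form the endomorphism monoid, and a theorem of Hedrl\'in and Pultr says that every monoid arises in this way. We extend this theorem to all arities: for every clone $\C$ on a set $A$ there is a connected graph containing $A$ whose polymorphisms induce precisely $\C$ on $A$, and whose endomorphism monoid is the unary part of $\C$. More generally, relational structures embed fully into connected graphs so that finite products are preserved up to retraction. If $A$ is finite and $\C$ is finitely related, the graph can be chosen regular and of any sufficiently large order. This lifts the solution by Knauer and Puig i Surroca of a problem of Babai and Pultr from monoids to clones. The construction also gives a rigid projective graph that is not strongly projective, which answers a question of Larose and disproves a conjecture of Okrasa and Rz\k{a}\.zewski.
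\end{abstract}

\begin{center}\small
\textbf{Mathematics Subject Classifications:} 05C25, 05C60, 08A40, 05C80\\
\textbf{Keywords:} graph polymorphisms, clones, rigidity, regular graphs, projective graphs
\end{center}

\section{Introduction}

Graphs are undirected and simple, and they may be infinite.

Which algebraic objects describe the symmetries of a graph? All finite groups do, by Frucht~\cite{Fru39}. So do all monoids, by Hedrl\'in and Pultr~\cite{HP65} and, in the infinite case, their work with Vop\v{e}nka~\cite{VPH65}. For finite groups the graph can be taken regular~\cite{Fru49}. Whether the same holds for finite monoids was asked by Babai and Pultr~\cite[Problem~2.3]{BP80}, and Knauer and Puig i Surroca~\cite{KP25} recently proved that it does.

Endomorphisms are only the first layer of the symmetries of a graph $H$. The homomorphisms $H^m\to H$ with $m\geq1$, called \emph{polymorphisms}, form a clone $\Pol(H)$. For finite $H$, this clone determines which relations can be expressed by gadgets in the $H$-colouring problem. The polymorphisms of \emph{directed} graphs are known to be very rich: Feder and Vardi~\cite{FV98} encode every constraint satisfaction problem in a digraph, and Bul\'in, Deli\'c, Jackson and Niven~\cite{BDJN15} do so while preserving many identities between polymorphisms. Feder and Vardi also have an encoding in bipartite graphs, but it needs constants.

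For undirected graphs the published evidence points the other way. Call $H$ \emph{projective} if every polymorphism with $f(x,\ldots,x)=x$ is a projection. \L uczak and Ne\v{s}et\v{r}il~\cite{LN04} show that almost all graphs are projective. A question of Larose and Tardif~\cite[Problem~2]{LT01}, restated for cores as~\cite[Conjecture~1]{OR21}, suggests that a finite connected non-bipartite core is projective unless it is a direct product. This has been checked for small cores~\cite{BCL24}.

We show that graphs are nevertheless as universal for clones as they are for monoids. Let $\C$ be a clone on a set $A$. We say that $H$ \emph{represents} $\C$ if $A\subseteq V(H)$ and
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item every $m$-ary polymorphism of $H$ maps $A^m$ into $A$;
\item the operations on $A$ obtained in this way are exactly the members of $\C$;
\item distinct endomorphisms of $H$ have distinct restrictions to $A$.
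\end{enumerate}
Restriction is then a surjective clone homomorphism $\Pol(H)\to\C$, and it maps $\End(H)$ isomorphically onto the monoid of unary operations of $\C$. Our first result is the following.

\begin{restatable}{teo}{allclones}\label{thm:clones}
Every clone is represented by a connected graph.
\end{restatable}

Behind the theorem of Hedrl\'in and Pultr stands a full embedding of relational structures into graphs~\cite{PT80}. Behind Theorem~\ref{thm:clones} stands a full embedding that also respects products:

\begin{restatable}{teo}{functor}\label{thm:functor}
For every signature $\tau$ there is a full and faithful functor $\Phi$ from $\tau$-structures to connected graphs such that, for all $X_1,\ldots,X_m$, the canonical homomorphism
\[\Phi(X_1\times\cdots\times X_m)\longrightarrow\Phi(X_1)\times\cdots\times\Phi(X_m)\]
has a left inverse. If $\tau$ is finite, then $\Phi$ takes finite structures to finite graphs.
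\end{restatable}

A three-element set carries uncountably many clones~\cite{YM59}, so finite graphs do not suffice in Theorem~\ref{thm:clones}. They do suffice for \emph{finitely related} clones, that is, for the polymorphism clones of finite structures with finitely many relations. For these we settle the clone version of the problem of Babai and Pultr:

\begin{restatable}{teo}{regular}\label{thm:regular}
Let $\C$ be a finitely related clone on a finite set. For every sufficiently large $h$, there is a connected regular graph on $h$ vertices that represents $\C$.
\end{restatable}

Every finite monoid is the endomorphism monoid of its coloured Cayley graph. Hence Theorem~\ref{thm:regular} contains the solution in~\cite{KP25}, apart from the control of the odd girth obtained there, and adds that every large order is attained.

The clone $\C$ of all idempotent operations on $\{0,1\}$ is an instructive case. It has a majority operation, which no finite non-bipartite graph admits~\cite{Bul05}, and a finite rigid graph with more than one vertex is not bipartite. So one cannot demand $\Pol(H)\cong\C$ in Theorem~\ref{thm:regular}. Also, for prime $h$ the graph representing this $\C$ is rigid, not projective, and not a product. Thus the theorem is incompatible with~\cite[Conjecture~1]{OR21}, and shows that no restriction on the clones induced by rigid graphs can take its place, beyond those valid for all rigid finite structures.

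Our last result concerns a second question. Larose~\cite{Lar02a,Lar02b} calls $H$ \emph{strongly projective} if, for every connected graph $W$ with an edge, every homomorphism $g:H^m\times W\to H$ with $g(x,\ldots,x,w)=x$ for all $x,w$ is a projection. He proves that all projective graphs known to him are strongly projective, and asks whether the two notions coincide. Okrasa and Rz\k{a}\.zewski~\cite[Conjecture~2]{OR21} conjecture a weaker statement: every projective core is \emph{truly projective}, meaning that the condition holds when $W$ is a connected core incomparable with $H$. The complete fine-grained classifications of $H$-colouring in~\cite{OR21,GHKOS22} are conditional on this statement.

\begin{restatable}{teo}{truly}\label{thm:truly}
There is a finite rigid projective graph that is not truly projective, and hence not strongly projective.
\end{restatable}

The usual way to obtain graphs from structures is to replace arcs by rigid gadgets. This is not designed to preserve polymorphisms, because a product of two gadgets is no longer a gadget. We work instead with graphs that map to one finite graph $K$. For each pair $k\neq l$ of vertices of $K$ we add an \emph{absorber}, which receives the tuples whose entries lie over different vertices. The main difficulty is to keep the rest of the graph from folding into the absorbers. We achieve this with a random construction, in the tradition of the sparse incomparability lemma (see~\cite{HN04}).

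Section~2 fixes notation, and Section~3 reduces the problem to graphs over a finite pattern. Theorems~\ref{thm:clones} and~\ref{thm:functor} are proved in Section~4, Theorem~\ref{thm:regular} in Section~5, and Theorem~\ref{thm:truly} in Section~6. Section~7 lists some questions.

\section{Terminology and notation}

We write $[n]=\{1,\ldots,n\}$, and $a\pm b$ stands for a number between $a-b$ and $a+b$. An event holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$. Products of graphs are direct products: two tuples are adjacent if they are adjacent in every coordinate. A graph is \emph{rigid} if its only endomorphism is the identity, and a finite graph is a \emph{core} if all its endomorphisms are automorphisms. Two graphs are \emph{incomparable} if neither has a homomorphism to the other.

A \emph{signature} $\tau$ consists of a set of sorts and a set of relation symbols, each with a nonempty finite list of sorts for its arguments. It is \emph{finite} if both sets are. A \emph{$\tau$-structure} assigns pairwise disjoint sets to the sorts and relations to the symbols. Different symbols may name the same relation. Homomorphisms preserve sorts and relations. Products are formed sort by sort, so their elements are tuples with entries of a common sort.

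For a graph $Q$, a \emph{$Q$-graph} is a graph $B$ with a homomorphism $\pi:B\to Q$. The sets $B_q=\pi^{-1}(q)$ are its \emph{fibres}, and a vertex of $B_q$ lies \emph{over} $q$. Homomorphisms of $Q$-graphs are required to commute with $\pi$. The product of $Q$-graphs consists of the tuples whose entries lie over a common vertex, with coordinatewise adjacency.

A \emph{clone} on a nonempty set $A$ is a set $\C$ of operations $A^m\to A$, $m\geq1$, that contains the projections and is closed under composition. Its $m$-ary part is $\C^{(m)}$. The polymorphisms of a structure or $Q$-graph $X$ are the homomorphisms $X^m\to X$. Representation of $\C$ by $X$ is defined as for graphs, with $A$ contained in one sort or fibre.

\section{Graphs over a finite pattern}

We construct the functor of Theorem~\ref{thm:functor} as a composition. This section contains the steps that lead from arbitrary structures to $Q$-graphs with $Q$ finite.

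\subsection{Split embeddings}

Consider a functor $\Phi$ between two categories, each consisting of all $\tau$-structures, all $Q$-graphs, or all graphs. We call $\Phi$ a \emph{split embedding} if
\begin{enumerate}[label=(S\arabic*),itemsep=0pt]
\item the elements of $X$ are elements of $\Phi(X)$, and $\Phi(g)$ extends $g$;
\item $g\mapsto\Phi(g)$ is a bijection $\Hom(X,Y)\to\Hom(\Phi(X),\Phi(Y))$;
\item each canonical homomorphism $\eta:\Phi(X_1\times\cdots\times X_m)\to\Phi(X_1)\times\cdots\times\Phi(X_m)$ has a left inverse $\rho$.
\end{enumerate}
The coordinates of $\eta$ are the images under $\Phi$ of the projections. So, by (S1), $\eta$ fixes every element of $X_1\times\cdots\times X_m$, and then so does $\rho$.

\begin{obs}\label{obs:split}
A composition of split embeddings is a split embedding. If $\Phi$ is a split embedding and $X$ represents $\C$, then $\Phi(X)$ represents $\C$.
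\end{obs}
\begin{proof}
The canonical homomorphism of $\Psi\circ\Phi$ is $\eta_\Psi\circ\Psi(\eta_\Phi)$, and both factors have left inverses. This gives the first statement.

If $f:\Phi(X)^m\to\Phi(X)$ is a polymorphism, then $f\circ\eta=\Phi(g)$ for some $g:X^m\to X$, so $f$ extends $g$. Conversely, every $g:X^m\to X$ is extended by $\Phi(g)\circ\rho$. For $m=1$ the extension is unique by (S2).
\end{proof}

\subsection{Incidence graphs}

The \emph{degree} of an element $x$ of a structure is the number of triples $(R,t,j)$ where $R$ is a relation symbol, $t$ is a tuple of $R$, and $t_j=x$.

\begin{lemma}\label{lem:incidence}
For every signature $\tau$ there are a graph $Q$ and a split embedding of $\tau$-structures into $Q$-graphs. If $\tau$ is finite, then $Q$ is finite and finite structures go to finite $Q$-graphs. If the degree is constant on each sort of a structure, then it is constant on each fibre of its image.
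\end{lemma}
\begin{proof}
The graph $Q$ has a vertex for each sort, and vertices $(R,0),\ldots,(R,r)$ for each $r$-ary symbol $R$. For $j\in[r]$, join $(R,j)$ to $(R,0)$ and to the sort of the $j$th argument of $R$. Given a structure $X$, put each element over its sort. For each tuple $t$ of $R$, put a vertex $(t,R,j)$ over each $(R,j)$. For $j\in[r]$, join $(t,R,j)$ to $(t,R,0)$ and to $t_j$.

A homomorphism of such $Q$-graphs that sends $(t,R,0)$ to $(t',R,0)$ must send $(t,R,j)$ to $(t',R,j)$ and $t_j$ to $t'_j$. Hence it is induced by a unique homomorphism of structures. The construction commutes with products, so $\eta$ is an isomorphism. Elements of $X$ keep their degrees, and the other vertices have degree $r$ or $2$ according to their fibre.
\end{proof}

\begin{lemma}\label{lem:structure}
Every clone is represented by a structure.
\end{lemma}
\begin{proof}
Take the sorts $A,\C^{(1)},\C^{(2)},\ldots$ and, for each $j\geq1$ and $a\in A^j$, the relation $\{(g,g(a))\mid g\in\C^{(j)}\}$. A sort-preserving $m$-ary operation $f$ is a polymorphism if and only if
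\[f(g_1,\ldots,g_m)(a)=f(g_1(a),\ldots,g_m(a))\]
for all $j$, all $g_1,\ldots,g_m\in\C^{(j)}$ and all $a\in A^j$. So a polymorphism is determined by its restriction to $A$, and each member of $\C$ extends to one. Taking for $g_1,\ldots,g_m$ the $m$-ary projections shows that the restriction lies in $\C$.
\end{proof}

\subsection{Infinite patterns}

The next lemma is not needed for finite signatures. Its claim is a set-valued version of the rigidity argument of Vop\v{e}nka, Pultr and Hedrl\'in~\cite{VPH65}.

\begin{lemma}\label{lem:infinite}
For every graph $Q$ there are a finite signature $\tau$ and a split embedding of $Q$-graphs into $\tau$-structures.
\end{lemma}
\begin{proof}
We may assume $V(Q)\subseteq\kappa$ for an uncountable regular cardinal $\kappa$. For each $\alpha<\kappa$ of cofinality $\omega$, fix ordinals $\alpha(0)<\alpha(1)<\cdots$ with supremum $\alpha$. Let $\mathcal S$ be the set of nonempty finite subsets of $\kappa$, and call $S\in\mathcal S$ \emph{large} if $|S|\geq2$. Equip $\mathcal S$ with five relations:
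\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item the unary relation containing only $\{0\}$;
\item the pairs $(S,\{\alpha+1\mid\alpha\in S\})$;
\item the pairs $(S,T)$ with $\min S<\min T$ and $\max S<\max T$;
\item the triples $(S,T,S\cup T)$;
\item the triples $(N,S,T)$ such that either $N$ is large, or $N=\{i\}$ with $i<\omega$, all members of $T$ have cofinality $\omega$, and $S=\{\alpha(i)\mid\alpha\in T\}$.
\end{enumerate}
Each of them is closed under coordinatewise unions.

\begin{claim}
The only endomorphism $\varphi$ of $\mathcal S$ is the identity.
\end{claim}
\noindent\textit{Proof of the claim.}
By (a) and (b), $\varphi$ fixes $\{i\}$ for all $i<\omega$. By (c), the maps $\alpha\mapsto\min\varphi(\{\alpha\})$ and $\mu:\alpha\mapsto\max\varphi(\{\alpha\})$ are strictly increasing. Hence $\alpha\leq\min\varphi(\{\alpha\})\leq\mu(\alpha)$. If $\alpha$ has cofinality $\omega$, then (e) gives
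\[\varphi(\{\alpha(i)\})=\{\beta(i)\mid\beta\in\varphi(\{\alpha\})\},\]
and therefore $\mu(\alpha)=\sup_i\mu(\alpha(i))$.

Suppose that $\mu(\gamma)>\gamma$, and let $\alpha<\kappa$ be the supremum of $\gamma<\mu(\gamma)<\mu^2(\gamma)<\cdots$. Every $\alpha(i)$ is below some $\mu^j(\gamma)$, so $\mu(\alpha)\leq\alpha$. Thus $\varphi$ fixes $\{\alpha\}$, and hence every $\{\alpha(i)\}$. Choose $i,j$ with $\mu^j(\gamma)\leq\alpha(i)<\mu^{j+1}(\gamma)$. Then $\mu(\alpha(i))\geq\mu^{j+1}(\gamma)>\alpha(i)$, a contradiction. So $\varphi$ fixes all singletons, and by (d) it is the identity.\hfill$\blacksquare$

\medskip
For a $Q$-graph $B$, let $B^*$ be the one-sorted structure on the disjoint union $V(B)\cup\mathcal S$ with the relations (a)--(e) and the following three:
\begin{itemize}[itemsep=0pt]
\item the graph of the function $\iota$ given by $\iota(b)=\{\pi(b)\}$ on $V(B)$ and $\iota(S)=S$ on $\mathcal S$;
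\item the unary relation $P$ consisting of $V(B)$ and the large sets;
\item the binary relation $E$ consisting of the adjacent pairs of $B$ and all pairs with a large entry.
\end{itemize}
Homomorphisms of $Q$-graphs are extended by the identity on $\mathcal S$. Conversely, a homomorphism $B^*\to B'^*$ preserves $\mathcal S$ by (d), so it is the identity there. Then $\iota$ and $P$ force it to map $B_q$ into $B'_q$, and $E$ forces it to preserve edges. This proves (S1) and (S2).

For (S3), let $\rho(x_1,\ldots,x_m)$ be the tuple itself if all $x_j$ are vertices over the same vertex of $Q$, and $\bigcup_j\iota(x_j)$ otherwise. Then $\rho\circ\eta$ is the identity, and $\rho$ preserves (a)--(e), $\iota$ and $P$. Let $x,y$ be tuples with $(x_j,y_j)\in E$ for all $j$. If $\rho(x)$ or $\rho(y)$ is large, there is nothing to check. Otherwise all $x_jy_j$ are edges, and each of $x,y$ lies over a single vertex. So $\rho(x)=x$ and $\rho(y)=y$ are adjacent.
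\end{proof}

\section{Clones from graphs}

Fix a finite graph $Q$. We embed $Q$-graphs into graphs by attaching them to one finite graph, the frame. Section~\ref{sec:base} provides the base graph $K$, and Section~\ref{sec:colouring} the random object from which frames are cut. The embedding is defined in Section~\ref{sec:frames}. Throughout, $n$ is sufficiently large in terms of $Q$, and $p=(\log n)^{-2}$.

\subsection{The base graph}\label{sec:base}

The symbols $\sim$ and $N(\cdot)$ always refer to adjacency and neighbourhoods in the following graph $K$. In particular, $k\not\sim k$.

\begin{lemma}\label{lem:base}
There is a graph $K$ on $[n]$ that contains $Q$ as a subgraph and satisfies:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item for $j\in\{1,2,3\}$, any $j$ distinct vertices have $p^jn\pm n^{0.6}$ common neighbours;
\item for every $S\subseteq[n]$ with $|S|\geq n/20$ and every $\lambda:S\to[n]\setminus S$, at least $n^{3/2}$ edges $kk'$ inside $S$ satisfy $\lambda(k)\not\sim\lambda(k')$, $\lambda(k)\not\sim k'$ and $k\not\sim\lambda(k')$.
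\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be the binomial random graph $G(n,p)$, and put $r=\lceil\log n\rceil$. A.a.s.\ $K$ contains a copy of $Q$, satisfies (i) by Chernoff's bound, and has no $K_r$ because $n^rp^{\binom r2}\to0$.

Fix $S$ and $\lambda$, and expose all pairs that are not inside $S$. Assume that the exposed edges contain no $K_r$. Then the pairs $kk'$ in $S$ with $\lambda(k)\sim\lambda(k')$ form a $K_r$-free graph. By Tur\'an's theorem, at least $|S|^2/(3r)$ pairs in $S$ have $\lambda(k)\not\sim\lambda(k')$. These pairs are still unexposed. So, except with probability $\exp(-\Omega(pn^2/r))$, at least $p|S|^2/(6r)$ of them are edges. There are at most $(n+1)^n$ choices of $(S,\lambda)$, so a.a.s.\ this holds for all of them.

By (i), each $k\in S$ has at most $2p^2n$ neighbours $k'$ with $\lambda(k)\sim k'$. Discarding the corresponding edges costs at most $2p^2n^2=o(pn^2/r)$ edges, and leaves more than $n^{3/2}$.
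\end{proof}

The vertices of $Q$ are called \emph{special}, and the other vertices of $K$ \emph{ordinary}. We will often use this consequence of (i):
\begin{equation}\label{eq:choice}
\parbox{0.85\textwidth}{if $X,Y\subseteq[n]$ are disjoint, $|X|\in\{1,2\}$ and $|Y|\leq2$, then at least $p^2n/2$ ordinary vertices are adjacent to all of $X$ and to none of $Y$.}
\end{equation}

\subsection{A random colouring}\label{sec:colouring}

Let $W$ be a nonempty graph on at most $n^3$ vertices, exceptionally with loops allowed. Until Section~6 we only need the case of a single looped vertex. We define a set $V$ and a map $\pi:V\to[n]$ by placing
\begin{itemize}[itemsep=0pt]
\item over each ordinary $k$, a set $O_k$ of any size between $n/2$ and $2n$;
\item over each special $q$, one \emph{placeholder} $b_q$;
\item over each $k\in[n]$, an \emph{absorber} $\sigma_w(k,l)$ for every $l\in[n]\setminus\{k\}$ and $w\in V(W)$.
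\end{itemize}
Let $O$ be the union of the sets $O_k$, and $J$ the set of absorbers. We say that $\sigma_w(k,l)$ \emph{dominates} the vertices in $N(k)\cap N(l)$. Other elements of $V$ dominate nothing.

A pair $xy$ of elements of $V$ is \emph{admissible} if $\pi(x)\sim\pi(y)$. It is \emph{forced} if one of the following holds:
\begin{enumerate}[label=(F\arabic*),itemsep=0pt]
\item $x$ dominates $\pi(y)$, or $y$ dominates $\pi(x)$;
\item $x=\sigma_w(k,l)$ and $y=\sigma_{w'}(k',l')$, with $k\sim k'$, $l\sim l'$ and $ww'\in E(W)$.
\end{enumerate}
Forced pairs are admissible. An admissible pair is \emph{free} if it is not forced and does not consist of two placeholders. Colour each free pair red, green or blue, uniformly and independently. Let $G^-$ be the graph of the red pairs inside $O$. Let $G^+$ be the graph on $V$ of all admissible pairs that are not blue.

\begin{lemma}\label{lem:colouring}
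A.a.s.\ the following hold.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Let $k$ be ordinary, let $x,x'\in V$ lie over neighbours of $k$, and let $y\in V\setminus\{x,x'\}$. If none of $x,x',y$ dominates $k$, then there is $z\in O_k$ such that $xz$ and $x'z$ are red and $yz\notin E(G^+)$. Here $x=x'$ is allowed.
\item The inclusion is the only homomorphism $G^-\to G^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The pairs $xz$ and $x'z$ are free, and $yz$ is free or not admissible. So each $z\in O_k$ is suitable with probability at least $1/27$, independently. There are only polynomially many choices of $k,x,x',y$.

(ii) A \emph{test} consists of a set $S$ of at least $n/20$ ordinary vertices, a map $\lambda:S\to[n]\setminus S$, and elements $x_k\in O_k$ and $y_k\in V\setminus\{x_k\}$ for $k\in S$, such that one of the following two conditions holds for all $k\in S$:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
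\item $\pi(y_k)=\lambda(k)$;
\item $y_k\in O_k$, or $y_k=\sigma_w(k,\lambda(k))$ for some $w$.
\end{enumerate}

\begin{claim}\label{claim:test}
A.a.s., every test has $k,k'\in S$ with $x_kx_{k'}$ red and $y_ky_{k'}\notin E(G^+)$.
\end{claim}
\noindent\textit{Proof of the claim.}
Let $kk'$ be one of the $n^{3/2}$ edges from Lemma~\ref{lem:base}(ii). The pair $x_kx_{k'}$ is free. In case (a), $y_ky_{k'}$ is not admissible. In case (b), the three non-adjacencies rule out (F1) and (F2), so $y_ky_{k'}$ is a free pair over $kk'$ different from $x_kx_{k'}$. In both cases $k,k'$ are as desired with probability at least $1/9$, independently for different edges $kk'$. The failure probability is thus at most $(8/9)^{n^{3/2}}$, and there are only $\exp(O(n\log n))$ tests.\hfill$\blacksquare$

\medskip
Assume (i) and the claim, and let $\varphi:G^-\to G^+$ be a homomorphism. Let $T$ be the set of ordinary $k$ such that $\varphi$ moves some $x_k\in O_k$, and suppose that $T\neq\emptyset$. For $k\in T$ put $y_k=\varphi(x_k)$, and choose $\lambda(k)\neq k$ so that (a) or (b) holds at $k$. When $y_k\in O_k$, this choice is arbitrary.

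Let $k\in T$ and let $k'\in N(k)\setminus N(\lambda(k))$ be ordinary. Then $y_k$ does not dominate $k'$. By (i), some $z\in O_{k'}$ has $x_kz$ red and $y_kz\notin E(G^+)$. So $\varphi(z)\neq z$, and $k'\in T$. Hence $K[T]$ has minimum degree $\delta\geq(1-o(1))pn$. Counting its paths of length two by their middle vertices and by their ends, we get
\[|T|\,\delta(\delta-1)\leq|T|^2(p^2n+n^{0.6}),\]
and therefore $|T|\geq(1-o(1))n$.

The graph with the edges $\{k,\lambda(k)\}$, $k\in T$, has at most one cycle in each component, so it is $3$-colourable. Thus there is $S\subseteq T$ with $|S|\geq|T|/6$ and $\lambda(S)\cap S=\emptyset$, on which the same one of (a) and (b) holds throughout. This is a test, and Claim~\ref{claim:test} contradicts the fact that $\varphi$ is a homomorphism.
\end{proof}

From now on, the colouring satisfies Lemma~\ref{lem:colouring}.

\begin{lemma}\label{lem:separate}
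\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For distinct $x,y\in V$ there is $z\in O$ with $xz$ red and $yz\notin E(G^+)$.
\item If $k\neq l$ and $y\in V$ is not of the form $\sigma_w(k,l)$ or $\sigma_w(l,k)$, then some ordinary $k'\in N(k)\cap N(l)$ is not dominated by $y$.
\item Any two vertices of $G^-$ have a common neighbour in $G^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
An absorber $\sigma_w(a,b)$ only dominates common neighbours of $a$ and $b$. In (i), one of $a,b$ differs from $\pi(x)$. So by~\eqref{eq:choice} some ordinary neighbour of $\pi(x)$ is dominated by neither $x$ nor $y$, and Lemma~\ref{lem:colouring}(i) applies. In (ii), if $y=\sigma_w(a,b)$, then one of $a,b$ lies outside $\{k,l\}$, and we use~\eqref{eq:choice}. Part (iii) follows from~\eqref{eq:choice} and Lemma~\ref{lem:colouring}(i).
\end{proof}

\subsection{Frames}\label{sec:frames}

Let $W$ be a single looped vertex, and write $\sigma(k,l)$ for the absorbers. A free pair is \emph{usable} if it lies inside $J$ or is disjoint from $J$. A \emph{frame} is a graph $F$ on $V$ whose edges are all forced pairs, all usable red pairs, and an arbitrary set of usable green pairs. Note that
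\begin{equation}\label{eq:dom}
\text{if an absorber $x$ is adjacent in $F$ to some $y\notin J$, then $x$ dominates $\pi(y)$.}
\end{equation}

For a $Q$-graph $B$, we obtain the graph $\Phi_F(B)$ from $F$ as follows. Replace each placeholder $b_q$ by the fibre $B_q$, give every vertex of $B_q$ the neighbours of $b_q$, and add the edges of $B$. Homomorphisms of $Q$-graphs are extended by the identity on $O\cup J$. The map $\pi$ becomes a homomorphism $\Phi_F(B)\to K$. Moreover, collapsing each $B_q$ to $b_q$ is a homomorphism $\Phi_F(B)\to G^+$.

\begin{lemma}\label{lem:frame}
For every frame $F$, the functor $\Phi_F$ is a split embedding, and all graphs $\Phi_F(B)$ are connected.
\end{lemma}
\begin{proof}
The graph $G^-$ is connected by Lemma~\ref{lem:separate}(iii), and every other vertex has a neighbour in $O$. This gives connectivity. Property (S1) is clear.

(S2) Let $\varphi:\Phi_F(B)\to\Phi_F(B')$ be a homomorphism. Composing it with the collapse to $G^+$, we see from Lemma~\ref{lem:colouring}(ii) that $\varphi$ fixes $O$ pointwise. For $b\in B_q$, the vertex $\varphi(b)$ is then adjacent to every $z\in O$ with $b_qz$ red. So $\varphi(b)\in B'_q$, by Lemma~\ref{lem:separate}(i).

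Next, $\varphi(\sigma(k,l))$ is adjacent to all of $O_{k'}$ for every ordinary $k'\in N(k)\cap N(l)$. By Lemmas~\ref{lem:colouring}(i) and~\ref{lem:separate}(ii), it is $\sigma(k,l)$ or $\sigma(l,k)$. Suppose that it is $\sigma(l,k)$, and choose distinct $k',l'\in N(k)\setminus N(l)$. The absorber $\sigma(k',l')$ dominates $k$, so it is adjacent to $\sigma(k,l)$. But its image lies over $k'$ or $l'$, and neither is adjacent to $l$. This contradiction shows that $\varphi$ fixes $J$ pointwise. Hence $\varphi$ is the extension of a homomorphism $B\to B'$.

(S3) Let $B^1,\ldots,B^m$ be $Q$-graphs, and let $x=(x_1,\ldots,x_m)$ with $x_j\in\Phi_F(B^j)$. Put $k=\pi(x_1)$. We define $\rho(x)\in\Phi_F(B^1\times\cdots\times B^m)$ by the first rule that applies:
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item if $\pi(x_j)\neq k$ for some $j$, then $\rho(x)=\sigma(k,\pi(x_j))$ for the least such $j$;
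\item if $x_j\in J$ for some $j$, then $\rho(x)=x_j$ for the least such $j$;
\item if $k$ is special, then $\rho(x)=x$;
\item otherwise $\rho(x)=x_1$.
\end{enumerate}
Then $\rho\circ\eta$ is the identity, and $\rho(x)$ lies over $k$. Let $x'$ be adjacent to $x$, and put $k'=\pi(x'_1)$, so that $k\sim k'$. We show that $\rho(x)$ and $\rho(x')$ are adjacent.
\begin{itemize}
\item[]\textit{Case 1: rule (1) applies to $x$ or $x'$.} Let $j$ be least such that $\pi(x_j)\neq k$ or $\pi(x'_j)\neq k'$. By symmetry, assume $l=\pi(x_j)\neq k$, so that $\rho(x)=\sigma(k,l)$. Put $l'=\pi(x'_j)$, a neighbour of $l$. If $l'=k'$, then $\rho(x)$ dominates $k'$ and (F1) applies. Otherwise $\rho(x')=\sigma(k',l')$ and (F2) applies.
\item[]\textit{Case 2: rule (1) applies to neither, and rule (2) applies to $x$ or $x'$.} Let $j$ be least such that $x_j\in J$ or $x'_j\in J$. Say $x_j\in J$, so that $\rho(x)=x_j$. If $x'_j\in J$, then $\rho(x')=x'_j$, which is adjacent to $x_j$. Otherwise $x_j$ dominates $k'$ by~\eqref{eq:dom}.
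\item[]\textit{Case 3: neither tuple contains an absorber, and rule (1) applies to neither.} If $k,k'$ are both special, then $x,x'$ are adjacent in $B^1\times\cdots\times B^m$. If both are ordinary, then the images are $x_1$ and $x'_1$. If, say, only $k$ is special, then $\rho(x')=x'_1$ is adjacent to $b_k$ in $F$, and hence to $\rho(x)$.\qedhere
\end{itemize}
\end{proof}

\functor*
\begin{proof}
If $\tau$ is finite, compose the split embeddings of Lemmas~\ref{lem:incidence} and~\ref{lem:frame}. Both preserve finiteness. In general, apply Lemmas~\ref{lem:incidence} and~\ref{lem:infinite} first, to reach a finite signature. By Observation~\ref{obs:split}, the composition is a split embedding.
\end{proof}

\allclones*
\begin{proof}
Apply the split embedding just constructed to the structure from Lemma~\ref{lem:structure}, and use Observation~\ref{obs:split}.
\end{proof}

\section{Clones from regular graphs}

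All vertices of a fibre $B_q$ receive the same neighbours from the frame. So, to make $\Phi_F(B)$ regular, we first need the degree to be constant on each fibre of $B$. This is arranged in Section~\ref{sec:balance}. The remaining irregularities are then removed with green pairs, using the factor lemma of Section~\ref{sec:factor}.

\subsection{Balancing the degrees}\label{sec:balance}

We adapt two ideas from~\cite[Section~5.1]{KP25}: to add many elements that non-invertible endomorphisms identify, and to even out their degrees by relating them to each other. The new requirement is that polymorphisms of all arities must extend.

\begin{lemma}\label{lem:balance}
Every finitely related clone $\C$ on a finite set $A$ is represented by a finite structure of finite signature in which the degree is constant on each sort.
\end{lemma}
\begin{proof}
Let $X$ be a structure on $A$ with finitely many relations and $\Pol(X)=\C$. Put $M=\C^{(1)}$, and let $\Gamma\subseteq M$ be the automorphism group of $X$. The operations of $\C$ act pointwise on $M$. Let $\mathcal I$ be the family of the sets $M\psi=\{\chi\circ\psi\mid\chi\in M\}$ with $\psi\in M\setminus\Gamma$. Each of them is closed under this action, and their union is $M\setminus\Gamma$.

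For a positive integer $t$, to be chosen later, add to $X$ a second sort
\[P=\{(\varphi,\iota)\mid\varphi\in M,\ \iota:\mathcal I\to[t]\cup\{*\},\ \iota(I)=*\text{ if and only if }\varphi\in I\}.\]
For $a\in A$, $I\in\mathcal I$ and $i\in[t]$, add the relations
\begin{align*}
E_a&=\{((\varphi,\iota),\varphi(a))\mid(\varphi,\iota)\in P\},\\
U_{I,i}&=\{(\varphi,\iota)\in P\mid\iota(I)\in\{i,*\}\},\\
S_I&=\{((\varphi,\iota),(\varphi,\iota'))\in P^2\mid\iota\text{ and }\iota'\text{ agree on }\mathcal I\setminus\{I\}\}.
\end{align*}

We check that the resulting structure represents $\C$. Its polymorphisms clearly restrict to members of $\C$. Given $g\in\C^{(m)}$, send $(\varphi_1,\iota_1),\ldots,(\varphi_m,\iota_m)$ to $(\varphi,\iota)$, where $\varphi=g(\varphi_1,\ldots,\varphi_m)$ and $\iota$ is as follows. If $\varphi\in I$, then $\iota(I)=*$. Otherwise some $\varphi_j$ lies outside $I$, and $\iota(I)=\iota_j(I)$ for the least such $j$. This extension of $g$ preserves all $E_a$, $U_{I,i}$ and $S_I$.

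Now let an endomorphism restrict to $\chi\in M$ and send $(\varphi,\iota)$ to $(\varphi',\iota')$. The relations $E_a$ force $\varphi'=\chi\circ\varphi$, which determines where $\iota'$ equals $*$. If $\varphi'\notin I$, then $\varphi\notin I$, and the relations $U_{I,i}$ force $\iota'(I)=\iota(I)$. So the endomorphism is determined by $\chi$.

It remains to choose $t$, and the number of symbols naming each relation, so that the degrees are constant. Name each $U_{I,i}$ twice and each $S_I$ once. For fixed $I$, these relations contribute $2+2t$ to the degree of $(\varphi,\iota)$ if $\varphi\notin I$, and $2t+2$ if $\varphi\in I$. Each name of an $E_a$ contributes $1$. Hence the degree is constant on $P$.

Each name of $E_a$ contributes $e_a(b)=|\{(\varphi,\iota)\in P\mid\varphi(a)=b\}|$ to the degree of $b\in A$. The function $e_a$ is $\Gamma$-invariant, since $(\varphi,\iota)\mapsto(\gamma\circ\varphi,\iota)$ permutes $P$ for every $\gamma\in\Gamma$. A member of $\Gamma$ occurs in $t^{|\mathcal I|}$ elements of $P$, and any other member of $M$ in at most $t^{|\mathcal I|-1}$. So, as $t\to\infty$, the function $t^{-|\mathcal I|}e_a$ tends to a positive multiple of the indicator function of the orbit $\Gamma a$.

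Let $a_1,\ldots,a_r$ represent the orbits. By the above, we can fix $t$ so large that $e_{a_1},\ldots,e_{a_r}$ form a basis of the $\Gamma$-invariant rational functions on $A$, in which the constant function $1$ has positive coordinates. Let $d$ be the degree function on $A$ when each $E_a$ and each relation of $X$ is named once. It is $\Gamma$-invariant, so $C-d$ has positive coordinates for a large integer $C$. Clearing denominators, we get positive integers $\alpha_0,\ldots,\alpha_r$ with
\[\alpha_0d+\alpha_1e_{a_1}+\cdots+\alpha_re_{a_r}=\alpha_0C.\]
Name each $E_a$ and each relation of $X$ exactly $\alpha_0$ times, and give $E_{a_j}$ another $\alpha_j$ names. Then all elements of $A$ have degree $\alpha_0C$.
\end{proof}

\subsection{Subgraphs with prescribed degrees}\label{sec:factor}

In a graph on $\nu$ vertices, call two distinct vertices \emph{linked} if they have at least $\nu^{0.99}$ common neighbours.

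\begin{lemma}\label{lem:factor}
Let $X$ be a graph on $\nu$ vertices, with $\nu$ sufficiently large. Assume that all degrees are $a\pm\nu^{0.9}$, and that every vertex is linked to all but at most $\nu/4$ vertices. Let $a/4\leq b\leq3a/4$, and let $t(v)=b\pm\nu^{0.9}$, $v\in V(X)$, be integers with an even sum. Then $X$ has a spanning subgraph in which every vertex $v$ has degree $t(v)$.
\end{lemma}
\begin{proof}
Put $e=\frac12\sum_vt(v)$ and $\theta=e/|E(X)|$. Since $a\geq\nu^{0.99}-\nu^{0.9}$, we have $1/5\leq\theta\leq4/5$. Let $Z$ contain each edge of $X$ independently with probability $\theta$. The most likely number of edges of $Z$ is $e$, so it occurs with probability at least $\nu^{-2}$. By Chernoff's bound, we can therefore fix a $Z$ with exactly $e$ edges such that
\begin{itemize}[itemsep=0pt]
\item $\deg_Z(v)=t(v)+O(\nu^{0.9})$ for every $v$;
\item for every ordered pair $(u,v)$ of linked vertices, at least $\nu^{0.99}/10$ vertices $w$ have $uw\in E(Z)$ and $vw\in E(X)\setminus E(Z)$.
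\end{itemize}

We correct $Z$ in rounds. As long as some degree is wrong, there are a vertex $u$ of too large degree and a vertex $v$ of too small degree. Choose $z$ linked to both, and then a path $uwzw'v$ in $X$ with $uw,zw'\in E(Z)$ and $wz,w'v\notin E(Z)$. Exchange the edges and non-edges of $Z$ along this path. This lowers the degree of $u$ by one, raises that of $v$ by one, and changes no other degree. So $O(\nu^{1.9})$ rounds suffice, and each vertex is an end of the path in $O(\nu^{0.9})$ of them.

We never choose as $w$, $z$ or $w'$ a vertex that has already played these roles $\nu^{0.95}$ times. This excludes only $O(\nu^{0.95})$ vertices, and ensures that only $O(\nu^{0.95})$ edges change at any vertex. Hence in every round there remain at least $\nu/2-O(\nu^{0.95})$ choices for $z$, and $\nu^{0.99}/10-O(\nu^{0.95})$ choices for each of $w$ and $w'$.
\end{proof}

\subsection{Choosing a regular frame}

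\regular*
\begin{proof}
By Lemmas~\ref{lem:balance} and~\ref{lem:incidence} and Observation~\ref{obs:split}, there are a finite graph $Q$ and a finite $Q$-graph $B$ that represents $\C$ and has constant degree on each fibre. By Lemma~\ref{lem:frame}, the graph $\Phi_F(B)$ is connected and represents $\C$ for every frame $F$. It remains to find $F$ such that $\Phi_F(B)$ is regular of order $h$. Implicit constants below may depend on $Q$ and $B$.

Put $n=\lfloor\sqrt{h/2}\rfloor$. Choose the sets $O_k$ with sizes as equal as possible, subject to $|O|=h-n(n-1)-|V(B)|$. Then $\Phi_F(B)$ has $h$ vertices, and $|O_k|=n+O(1)$.

We first count pairs. Let $k\neq l$, and put $d=|N(k)|$, $d'=|N(l)|$ and $c=|N(k)\cap N(l)|$. If $k'\in N(k)\setminus N(l)$, then the pair $\sigma(k,l)\sigma(k',l')$ is forced exactly when $l'\in N(k)\cup N(l)$. This gives the following numbers.
\begin{center}
\begin{tabular}{l|c|c}
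vertex of $\Phi_F(B)$&neighbours through forced pairs&usable free pairs\\\hline
$\sigma(k,l)$&$2cn+(d-c)(d+d'-c-1)+O(n)$&$(d-c)(n-d-d'+c)$\\
any other vertex over $k$&$d(d-1)$&$dn+O(n)$
\end{tabular}
\end{center}
By Lemma~\ref{lem:base}(i), each of the four entries is independent of $k$ and $l$, up to an error $O(n^{1.6})$. The entries in the middle column are $o(pn^2)$, and those in the last column are $(1+o(1))pn^2$.

By~\eqref{eq:choice}, any two vertices of $O$ form free pairs with $n^{2-o(1)}$ common vertices of $O$. The same holds inside $J$ for $\sigma(k_1,l_1)$ and $\sigma(k_2,l_2)$ whenever $k_1,l_1,k_2,l_2$ are distinct. Indeed, we can take any $\sigma(k',l')$ where $k'$ is adjacent to $k_1,k_2$ but not to $l_1,l_2$, and $l'$ is adjacent to none of the four.

By Chernoff's bound, we can choose a colouring that satisfies Lemma~\ref{lem:colouring} and has two more properties. First, at each vertex every colour takes a third of the usable free pairs, up to an error $n^{1.1}$. Second, in the green graphs on $O$ and on $J$, the pairs of vertices from the previous paragraph are linked. In particular, each absorber is linked to all but $O(n)$ others. Both green graphs have $(1+o(1))n^2$ vertices.

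Let $D$ be an even integer closest to $pn^2/2$, and start with the frame without green pairs. Every vertex of $\Phi_F(B)$ has degree $(1/3+o(1))pn^2$, and $(1/3+o(1))pn^2$ usable green pairs are available at it. For each nonempty fibre $B_q$, add green pairs between $b_q$ and $O$ until the common degree of the vertices of $B_q$ is $D$. This changes the degrees in $O$ by $O(1)$.

Let $t(v)=D-\deg(v)$ be the remaining deficit. It equals $(1/6+o(1))pn^2$ on $O\cup J$, and it is constant up to $O(n^{1.6})$ on each of $O$ and $J$. By the table, every vertex outside $J$ has an even number of neighbours in $J$. As $D$ is even, $\sum_{v\in J}t(v)$ is even. The sum of all deficits is even and $t$ vanishes on $B$, so $\sum_{v\in O}t(v)$ is even as well. Thus Lemma~\ref{lem:factor} applies to the green graphs on $J$ and on $O$. Adding the two resulting subgraphs to the frame makes $\Phi_F(B)$ $D$-regular.
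\end{proof}

\section{Projective versus strongly projective graphs}

We now use absorbers indexed by a triangle-free graph $W$. They are then available to homomorphisms $H^2\times W\to H$, but not to polymorphisms of $H$. We need one result of Larose and Tardif~\cite{LT01}, also quoted in~\cite{OR21}: a finite connected graph with at least three vertices is projective if every homomorphism $f:H^2\to H$ with $f(x,x)=x$ is a projection.

\truly*
\begin{proof}
Erd\H{o}s~\cite{Erd61} showed that there are triangle-free graphs on $\nu$ vertices with independence number $O(\sqrt\nu\log\nu)$. Take $\nu=n^3$ and pass to the core of a component of largest chromatic number. This gives a connected triangle-free core $W$ on at most $n^3$ vertices with $\chi(W)>n$.

Perform the construction of Section~\ref{sec:colouring} with this $W$, with $Q$ empty, and with $|O_k|=n$. Let $H$ be the graph on $V$ whose edges are the forced pairs and the red pairs that meet $O$. Then $G^-\subseteq H\subseteq G^+$. An endomorphism of $H$ fixes $O$ by Lemma~\ref{lem:colouring}(ii), and then fixes every vertex by Lemma~\ref{lem:separate}(i). So $H$ is rigid.

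By Lemma~\ref{lem:separate}, $H$ is connected and contains a triangle, so it has no homomorphism to $W$. Since $H$ maps to $K$, it is $n$-colourable, so $W$ has no homomorphism to $H$. Define
\[g(x,y,w)=\begin{cases}y&\text{if }\pi(x)=\pi(y),\\ \sigma_w(\pi(x),\pi(y))&\text{otherwise.}\end{cases}\]
Consider two adjacent triples of $H^2\times W$. If both fall under the first case, their images are clearly adjacent. If exactly one does, the images are adjacent by (F1), and if none does, by (F2). Hence $g$ is a homomorphism. It satisfies $g(x,x,w)=x$ and is not a projection. So $H$ is not truly projective.

It remains to show that every homomorphism $f:H^2\to H$ with $f(x,x)=x$ is a projection. Call $(x,y)$ a \emph{separated pair over $(k,l)$} if $x\in O_k$, $y\in O_l$ and $k\neq l$. A separated pair $(x',y')$ over $(k',l')$ is \emph{parallel} to it if $xx'$ and $yy'$ are red, $k\not\sim l'$ and $l\not\sim k'$. Parallel pairs are adjacent in $H^2$. By~\eqref{eq:choice} and Lemma~\ref{lem:colouring}(i), two separated pairs over four distinct vertices have a common parallel pair.

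\medskip\noindent\textit{Step 1: if $(x,y)$ is separated over $(k,l)$, then $f(x,y)$ is $x$, $y$, or of the form $\sigma_w(k,l)$ or $\sigma_w(l,k)$.}
Let $u$ be any other vertex. By Lemmas~\ref{lem:separate}(ii) and~\ref{lem:colouring}(i), some common neighbour $z$ of $x$ and $y$ is not adjacent to $u$. But $f(x,y)$ is adjacent to $f(z,z)=z$.

\medskip\noindent\textit{Step 2: in fact $f(x,y)\in\{x,y\}$.}
Otherwise, by symmetry, we may assume $f(x,y)=u=\sigma_w(k,l)$. Choose $k'\in N(k)\setminus N(l)$ and $l'\in N(l)\setminus N(k)$, both outside $\{k,l\}$. By Lemma~\ref{lem:colouring}(i), there is a pair $(x',y')$ over $(k',l')$, parallel to $(x,y)$, with $x'$ not adjacent to $u$. The vertex $f(x',y')$ is adjacent to $u$, so it is not $x'$ and does not lie over $l'$. By Step~1, $f(x',y')=\sigma_{w'}(k',l')$ for some $w'$. Edges inside $J$ are forced pairs, and (F1) does not apply to this one. Hence $ww'\in E(W)$.

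In the same way, choose $(x'',y'')$ over some $(k'',l'')$, parallel to both $(x,y)$ and $(x',y')$, with $x''$ not adjacent to $u$. Then $f(x'',y'')=\sigma_{w''}(k'',l'')$ for some $w''$. This vertex is adjacent to $u$ and to $\sigma_{w'}(k',l')$, and again (F1) applies to neither edge. So $w,w',w''$ form a triangle in $W$, a contradiction.

\medskip\noindent\textit{Step 3: $f$ is a projection.}
If $(x,y)$ and $(x',y')$ are parallel, then $x$ is not adjacent to $y'$, and $y$ is not adjacent to $x'$. So $f$ selects the same coordinate on both pairs. Given any two separated pairs, there is a third one lying over two new vertices, and it has a common parallel pair with each of them. Hence $f$ selects the same coordinate, say the first, on all separated pairs.

Finally, let $x,y\in V$ be arbitrary, and let $z\in O$ with $xz$ red. By~\eqref{eq:choice} and Lemma~\ref{lem:colouring}(i), $y$ has a neighbour $z'\in O$ with $\pi(z')\neq\pi(z)$. So $f(x,y)$ is adjacent to $f(z,z')=z$. As this holds for all such $z$, Lemma~\ref{lem:separate}(i) gives $f(x,y)=x$.
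\end{proof}

\section{Discussion}

The regular graphs of~\cite{KP25} have any prescribed odd girth $g\geq7$, while ours contain triangles. Is every finitely related clone represented by a regular graph of arbitrarily large odd girth? Since $\Phi_F(B)$ maps to $K$, it would be enough to carry out Sections~4 and~5 with a base graph of large odd girth. Our arguments use, however, that any two vertices of $K$ have many common neighbours.

The degree in Theorem~\ref{thm:regular} cannot be bounded independently of $\C$, as is already the case for monoids~\cite{BP80}. That obstruction says nothing about clones whose only unary operation is the identity. Are all finitely related clones of this kind represented by graphs of bounded degree?

Representation is transitive. So, by Theorem~\ref{thm:regular}, finite regular graphs represent exactly the same clones as finite structures with finitely many relations. It would be interesting to have an intrinsic description of these clones. It would also be good to have small explicit examples, since our probabilistic estimates only apply to very large graphs.

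Finally, the question of whether distance-regular graphs represent all finite monoids, raised in~\cite{KP25} and again in~\cite{GKK26}, is not touched by our method.

\end{document}
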